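\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amstext,amsthm,amssymb}
\usepackage{charter}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\newcommand{\db}{\overline\partial}

\begin{document}

\title[Approximation of currents one divisor at a time]{Approximating products of positive closed currents one divisor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{myheadings}

\begin{abstract}
Let $h$ be a positively curved singular metric on a big line bundle $L$ over a compact K\"ahler manifold. Coman and Marinescu gave conditions under which $c_1(L,h)^k$ is a limit of averages of normalized complete intersections. We give a short proof of their theorem, in the stronger form due to Coman, Marinescu and Nguy\^en, which needs no averages and allows $k$ different bundles. We approximate the weight of a metric by logarithms of sections in $L^1(\mu)$, for a prescribed measure $\mu$. This lets us exchange the factors of the product for divisors, one after another.
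\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\Omega)$ be a compact K\"ahler manifold of dimension $n$, let $L$ be a holomorphic line bundle on $X$, and let $1\leq k\leq n$. Analytic sets $A_1,\dots,A_k\subset X$ are \emph{in general position} if $\codim\bigcap_{i\in I}A_i\geq|I|$ for all $I\subset\{1,\dots,k\}$. Write $L^p=L^{\otimes p}$, and let $[\sigma=0]$ stand for the current of integration over the divisor of $\sigma\in H^0(X,L^p)$. Following \cite{CM13}, we call $\mathcal A_k(L^p)$ the set of all averages
\begin{equation}\label{e:avg}
\frac{1}{p^kN}\,\sum_{\ell=1}^N\,[\sigma_{\ell,1}=0]\wedge\ldots\wedge[\sigma_{\ell,k}=0]\,,\qquad\sigma_{\ell,i}\in H^0(X,L^p)\,,
\end{equation}
where the $k$ zero sets in each term are in general position. The main result of Coman and Marinescu in \cite{CM13} is the following.

\begin{Theorem}[{\cite[Theorem 1.1]{CM13}}]\label{T:CM}
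Let $\Sigma\subset X$ be an analytic set with $\codim\Sigma\geq k$. Let $h,h_0$ be singular Hermitian metrics on $L$ with $c_1(L,h)\geq0$ and $c_1(L,h_0)\geq c\,\Omega$, where $c>0$. Suppose that on $X\setminus\Sigma$ the weights of $h_0$ are continuous and those of $h$ are locally bounded. Then $c_1(L,h)^k$ is the weak limit of currents $R_j\in\mathcal A_k(L^{p_j})$ with $p_j\nearrow\infty$.
\end{Theorem}

The weight of $h$ in a local holomorphic frame $e$ is the function $\psi$ given by $|e|_h=e^{-\psi}$, and $c_1(L,h)=dd^c\psi$, where $dd^c=\frac{i}{\pi}\partial\db$. Weights of positively curved metrics are always taken to be plurisubharmonic (psh), so they have a value in $[-\infty,\infty)$ at every point.

Coman, Marinescu and Nguy\^en later obtained a stronger statement. It requires no extra work with our method, so it is the one we prove.

\begin{Theorem}[{\cite[Theorem 1.1]{CMN18}}]\label{T:CMN}
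Let $\Sigma_1,\dots,\Sigma_k\subset X$ be analytic sets in general position. For $1\leq i\leq k$, let $h_i,g_i$ be singular Hermitian metrics on a holomorphic line bundle $L_i$, with locally bounded weights on $X\setminus\Sigma_i$, such that $c_1(L_i,h_i)\geq0$ and $c_1(L_i,g_i)\geq c\,\Omega$, where $c>0$. Then there are integers $p_j\nearrow\infty$ and sections $\sigma_{j,i}\in H^0(X,L_i^{p_j})$, with zero sets in general position for each $j$, such that, weakly on $X$,
$$p_j^{-k}\,[\sigma_{j,1}=0]\wedge\ldots\wedge[\sigma_{j,k}=0]\longrightarrow c_1(L_1,h_1)\wedge\ldots\wedge c_1(L_k,h_k)\,.$$
\end{Theorem}

Taking $(L_i,h_i,g_i,\Sigma_i)=(L,h,h_0,\Sigma)$ for all $i$ gives Theorem \ref{T:CM}, with $N=1$ in \eqref{e:avg}.

Both earlier proofs choose the $k$ sections simultaneously and pass through products of Fubini-Study currents. The proof in \cite{CM13} uses Demailly's regularization theorem, the convergence of these products and the formula for expected common zeros from \cite{CM15}, and the law of large numbers. The proof in \cite{CMN18} perturbs the metrics and applies an extension of the equidistribution theorem of \cite{CMN16}. That theorem rests on a convergence theorem of Forn\ae ss and Sibony \cite{FS95} and on the theory of meromorphic transforms of Dinh and Sibony \cite{DS06}.

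All of these steps can be omitted if the sections are chosen in succession and their degrees are equalized only at the end. While one factor is being replaced, the product of the others is a fixed current. It is then enough to approximate a single potential in $L^1$ of a fixed measure, and the next result does this.

\begin{Theorem}\label{T:L1}
Let $h,h_0$ be singular Hermitian metrics on $L$ with $c_1(L,h)\geq0$ and $c_1(L,h_0)\geq c\,\Omega$, where $c>0$. Let $\mu\neq0$ be a finite positive Borel measure on $X$ for which the weights of $h$ and $h_0$ are locally integrable. Then there are sections $\sigma_p\in H^0(X,L^p)$, defined for all large $p$, such that $\frac1p\log|\sigma_p|_{h^p}\to0$ in $L^1(\mu)$.
\end{Theorem}

The ingredients of its proof are known. The pointwise estimate \eqref{e:K} below, which we prove in full, is Demailly's (\cite[Proposition 3.1]{D92}, \cite[Section 9]{D93b}). In the form given in \cite[Section 5]{CM15}, it is also the starting point of both earlier proofs. Averaging the logarithm of a random section goes back to Shiffman and Zelditch \cite{ShZ99}; see \cite{BCM20} for the $L^1$ version with respect to volume. We keep general position by the usual Bertini argument (cf.\ \cite[Proposition 3.2]{CMN16}), and an induction on the number of sections appears in Shiffman's variance estimate \cite{Sh08}. What we add is the observation that the estimate gives convergence for every such $\mu$, and that this alone yields Theorem \ref{T:CMN}.

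Section \ref{S:pf} states the three classical facts that we use, and then proves Theorems \ref{T:L1} and \ref{T:CMN}.

\section{Proofs of Theorems \ref{T:CMN} and \ref{T:L1}}\label{S:pf}

We begin with the fact that gives a meaning to the products above. If $\Theta$ is a positive current of bidimension $(\ell,\ell)$, we write $|\Theta|=\Theta\wedge\Omega^\ell$ for its trace measure. Locally, the coefficients of $\Theta$ are dominated by a constant multiple of $|\Theta|$.

\smallskip

(W) \emph{Let $T_1,\dots,T_k$ be positive closed $(1,1)$ currents whose psh potentials are locally bounded outside analytic sets $A_1,\dots,A_k$, respectively, in general position. Then the product $T_1\wedge\ldots\wedge T_k$ is well defined by induction: each local potential $v$ of $T_1$ is locally $|\Theta|$-integrable, where $\Theta=T_2\wedge\ldots\wedge T_k$, and $T_1\wedge\Theta:=dd^c(v\Theta)$. The product is positive, closed, and independent of the order of the factors.}

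\smallskip

Here $\Theta=1$ if $k=1$. See \cite[Theorem 2.5, Proposition 2.9, Corollary 2.11]{D93}. We also use the Ohsawa-Takegoshi theorem \cite{OT87}, only for extension from the center of a ball, and H\"ormander's $L^2$ estimate, in the form obtained by applying \cite[Th\'eor\`eme 5.1]{D82} to $E\otimes K_X^{-1}$. Let $\lambda$ denote Lebesgue measure.

\smallskip

(OT) \emph{If $w$ is psh on $B(x,1)\subset\mathbb C^n$ and $w(x)>-\infty$, there is a holomorphic function $f$ on $B(x,1)$ with $f(x)=e^{w(x)}$ and $\int_{B(x,1)}|f|^2e^{-2w}\,d\lambda\leq C_n$, where $C_n$ depends only on $n$.}

\smallskip

(H) \emph{There is a constant $b=b(X,\Omega)>0$ with the following property. If $(E,H)$ is a singular Hermitian line bundle on $X$ with $c_1(E,H)\geq b\,\Omega$, then every square integrable $\db$-closed $E$-valued $(0,1)$ form $\beta$ can be written as $\beta=\db u$ with $\int_X|u|_H^2\,\Omega^n\leq\int_X|\beta|_H^2\,\Omega^n$.}

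\begin{proof}[Proof of Theorem \ref{T:L1}]
Cover $X$ by finitely many coordinate balls $B=B(0,1)$ such that the coordinates and a frame $e$ of $L$ are defined near the closure of $B(0,3)$. After multiplying $e$ by a constant, the weights $\psi,\psi_0$ of $h,h_0$ are negative on $B(0,3)$. They are $\mu$-integrable on $B$, so the set $Z\subset X$ where one of them equals $-\infty$ satisfies $\mu(Z)=0$.

Fix a smooth function $0\leq\chi\leq1$ with compact support in the unit ball of $\mathbb C^n$ and equal to $1$ on $B(0,1/2)$. For $x\in B$ put
$$\eta_x(z)=n\,\chi(z-x)\log|z-x|\leq0\,,$$
extended by zero to $X$. These are translates of one compactly supported function, which is psh near the origin and smooth elsewhere. Hence $dd^c\eta_x\geq-b'\Omega$, with $b'>0$ independent of $x$ and $B$. Fix an integer $q$ with $qc\geq b+b'$. For $p>q$ give $L^p$ the metric
$$H_p=h^{p-q}\otimes h_0^{q}\,,\quad\text{with weight}\quad w_p=(p-q)\psi+q\psi_0\,.$$
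By the choice of $q$, (H) applies to $(L^p,H_pe^{-2\eta_x})$.

Let $S_1,\dots,S_d$ be an orthonormal basis of the space of sections $S\in H^0(X,L^p)$ with $\|S\|^2:=\int_X|S|^2_{H_p}\,\Omega^n<\infty$. On $B$ we write $S=s\,e^{\otimes p}$ and set
$$K_p(x)=\Big(\sum_{m=1}^d|s_m(x)|^2\Big)^{1/2}=\max_{\|S\|\leq1}|s(x)|\,.$$
Below, $C$ denotes positive constants independent of $p$ and $x$.

\smallskip

\emph{Step 1.} Let $M_p(x)=\sup_{B(x,1/p)}\psi$. We show that
\begin{equation}\label{e:K}
C^{-1}e^{w_p(x)}\leq K_p(x)\leq Cp^n\,e^{(p-q)M_p(x)}\,,\qquad x\in B\setminus Z\,.
\end{equation}
Since $w_p\leq(p-q)M_p(x)$ on $B(x,1/p)$, the upper bound follows from the submean inequality:
$$|s(x)|^2\leq Cp^{2n}\int_{B(x,1/p)}|s|^2\,d\lambda\leq Cp^{2n}e^{2(p-q)M_p(x)}\,\|S\|^2.$$

For the lower bound, take $f$ from (OT) with $w=w_p$, and consider the smooth section $F=\chi(z-x)f\,e^{\otimes p}$ of $L^p$ over $X$. Then $\|F\|\leq C$. The form $\db F$ is supported in $\{1/2\leq|z-x|<1\}$, where $e^{-2\eta_x}\leq4^n$. So (H) gives $u$ with $\db u=\db F$ and
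$$\int_X|u|^2_{H_p}e^{-2\eta_x}\,\Omega^n\leq C\int_{B(x,1)}|f|^2e^{-2w_p}\,d\lambda\leq C\,.$$
Near $x$ the section $u$ is holomorphic, and $e^{-2w_p-2\eta_x}\geq|z-x|^{-2n}$ is not integrable. Hence $u(x)=0$. Thus $S=F-u$ is holomorphic, $s(x)=e^{w_p(x)}$, and $\|S\|\leq C$ because $\eta_x\leq0$. This proves \eqref{e:K}.

\smallskip

\emph{Step 2.} The function $\frac1p\log K_p-\psi$ does not depend on the frame, so it is defined on $X\setminus Z$. Since $\psi\leq M_p\leq0$, taking logarithms in \eqref{e:K} gives
$$\Big|\frac1p\log K_p-\psi\Big|\leq(M_p-\psi)+\frac{q|\psi|+q|\psi_0|+n\log p+C}{p}\quad\text{on }B\setminus Z\,.$$
The functions $M_p$ are lower semicontinuous, hence Borel, and $0\leq M_p-\psi\leq|\psi|$. Moreover $M_p\to\psi$ at every point, because $\psi$ is upper semicontinuous. By dominated convergence,
\begin{equation}\label{e:dc}
\frac1p\log K_p-\psi\longrightarrow0\quad\text{in }L^1(\mu)\,.
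\end{equation}

\smallskip

\emph{Step 3.} Let $a_1,\dots,a_d$ be independent standard complex Gaussian variables and let $S_a=\sum_ma_mS_m$. For each $x\notin Z$, the quotient $s_a(x)/K_p(x)$ is again a standard complex Gaussian variable, and its modulus does not depend on the frame. By Tonelli's theorem,
$$\mathbb E\int_X\Big|\log\frac{|s_a|}{K_p}\Big|\,d\mu=\kappa\,\mu(X)\,,\quad\text{where}\quad\kappa=\frac1\pi\int_{\mathbb C}\big|\log|\zeta|\big|\,e^{-|\zeta|^2}d\lambda(\zeta)<\infty\,.$$
Choose $a$ for which the integral over $X$ is at most $\kappa\,\mu(X)$, and put $\sigma_p=S_a$. By \eqref{e:dc},
\[
\int_X\Big|\frac1p\log|\sigma_p|_{h^p}\Big|\,d\mu\leq\frac{\kappa\,\mu(X)}{p}+\int_X\Big|\frac1p\log K_p-\psi\Big|\,d\mu\longrightarrow0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:CMN}]
We first replace one factor by a divisor, and then repeat the operation.

\smallskip

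\emph{Step 1.} Let $T_1,\dots,T_k$ and $A_1,\dots,A_k$ be as in (W), and suppose that $T_i=c_1(L_i,h_i)$ and $A_i=\Sigma_i$ for some $i$. Let $\Theta$ be the product of the other $k-1$ currents. We claim that there are sections $\sigma_p\in H^0(X,L_i^p)$, for all large $p$, such that:

\smallskip

(a) the sets $\{\sigma_p=0\}$ and $A_\ell$, $\ell\neq i$, are in general position;

(b) $\frac1p\,[\sigma_p=0]\wedge\Theta\to T_i\wedge\Theta$ weakly as $p\to\infty$.

\smallskip

By the symmetry in (W) we may assume that $i=1$. For $I\subset\{2,\dots,k\}$ let $A_I=\bigcap_{\ell\in I}A_\ell$, with $A_\emptyset=X$. If $Y$ is an irreducible component of $A_I$ of codimension exactly $|I|$, then $Y\not\subset\Sigma_1$ by general position, and we pick a point $x_Y\in Y\setminus\Sigma_1$. As $I$ varies we obtain finitely many such $Y$, since $X$ is compact. Set
$$\mu=|\Theta|+\sum_Y\delta_{x_Y}\,.$$
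The weights of $h_1$ and $g_1$ are finite at each $x_Y$. They are also locally $|\Theta|$-integrable, by (W) applied with $c_1(L_1,h_1)$, respectively $c_1(L_1,g_1)$, as the first factor. Theorem \ref{T:L1} therefore gives sections $\sigma_p$ with
$$u_p:=\frac1p\log|\sigma_p|_{h_1^p}\longrightarrow0\quad\text{in }L^1(\mu)\,.$$

In particular $\sigma_p(x_Y)\neq0$ for large $p$, so $Y\cap\{\sigma_p=0\}$ has codimension at least $|I|+1$. The remaining components of $A_I$ already have codimension at least $|I|+1$. This proves (a).

By (a) and (W), the product $[\sigma_p=0]\wedge\Theta$ is defined. By the Lelong-Poincar\'e formula, $u_p$ is locally the difference of psh potentials of $\frac1p[\sigma_p=0]$ and $T_1$. So for every smooth $(n-k,n-k)$ form $\theta$, the definition of the product gives
$$\Big|\Big\langle\frac1p\,[\sigma_p=0]\wedge\Theta-T_1\wedge\Theta,\,\theta\Big\rangle\Big|=\Big|\int_Xu_p\,\Theta\wedge dd^c\theta\Big|\leq C_\theta\int_X|u_p|\,d\mu\longrightarrow0\,.$$
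This proves (b).

\smallskip

\emph{Step 2.} Let $T=c_1(L_1,h_1)\wedge\ldots\wedge c_1(L_k,h_k)$. Choose smooth forms $\theta_1=\Omega^{n-k},\theta_2,\theta_3,\dots$ which are uniformly dense in the continuous $(n-k,n-k)$ forms, and fix $j\geq1$. Starting from $T$, apply Step 1 for $i=1,\dots,k$ in turn. By (a), its hypotheses still hold after each replacement. By (b), we can choose the degree each time so that the values of the product on $\theta_1,\dots,\theta_j$ change by less than $1/(kj)$. We obtain sections $\tau_i\in H^0(X,L_i^{r_i})$, with zero sets in general position, such that the current
$$R_j=\frac1{r_1}[\tau_1=0]\wedge\ldots\wedge\frac1{r_k}[\tau_k=0]$$
satisfies $|\langle R_j-T,\theta_m\rangle|<1/j$ for $1\leq m\leq j$. The case $m=1$ bounds the masses of the positive currents $R_j$, so $R_j\to T$ weakly by density.

Finally, let $p_j>p_{j-1}$ be a common multiple of $r_1,\dots,r_k$, where $p_0=0$, and put $\sigma_{j,i}=\tau_i^{\otimes p_j/r_i}\in H^0(X,L_i^{p_j})$. The zero sets are unchanged, and $R_j=p_j^{-k}\,[\sigma_{j,1}=0]\wedge\ldots\wedge[\sigma_{j,k}=0]$. This proves Theorem \ref{T:CMN}, and with it Theorem \ref{T:CM}.
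\end{proof}

\begin{Remark}
The measure used to choose $\tau_i$ depends on $\tau_1,\dots,\tau_{i-1}$, and the degree $r_i$ is chosen after them. This is why no estimate uniform in $\mu$ is needed. For the same reason, the argument does not recover the almost sure equidistribution of independent sections of equal degree proved in \cite{CMN16}.
\end{Remark}

\begin{Remark}
Every big line bundle carries a metric $h_0$ as in Theorem \ref{T:L1} \cite{JS93}, and psh functions are locally integrable for $\mu=\Omega^n$. With this measure, Theorem \ref{T:L1} gives $\frac1p[\sigma_p=0]\to c_1(L,h)$ for every positively curved singular metric $h$ on a big line bundle. This recovers \cite[Theorem 1.3]{CM13}.
\end{Remark}

\begin{thebibliography}{CMN18}

\bibitem[BCM20]{BCM20} T. Bayraktar, D. Coman and G. Marinescu, \emph{Universality results for zeros of random holomorphic sections}, Trans. Amer. Math. Soc. \textbf{373} (2020), 3765--3791; arXiv:1709.10346.

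\bibitem[CM13]{CM13} D. Coman and G. Marinescu, \emph{On the approximation of positive closed currents on compact K\"ahler manifolds}, Math. Rep. (Bucur.) \textbf{15} (2013), 373--386; arXiv:1302.0292.

\bibitem[CM15]{CM15} D. Coman and G. Marinescu, \emph{Equidistribution results for singular metrics on line bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 497--536; arXiv:1108.5163.

\bibitem[CMN16]{CMN16} D. Coman, G. Marinescu and V.-A. Nguy\^en, \emph{H\"older singular metrics on big line bundles and equidistribution}, Int. Math. Res. Not. (2016), 5048--5075; arXiv:1506.01727.

\bibitem[CMN18]{CMN18} D. Coman, G. Marinescu and V.-A. Nguy\^en, \emph{Approximation and equidistribution results for pseudo-effective line bundles}, J. Math. Pures Appl. (9) \textbf{115} (2018), 218--236; arXiv:1701.00120.

\bibitem[D82]{D82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{15} (1982), 457--511.

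\bibitem[D92]{D92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[D93a]{D93} J.-P. Demailly, \emph{Monge-Amp\`ere operators, Lelong numbers and intersection theory}, in: Complex analysis and geometry, Plenum, New York, 1993, 115--193.

\bibitem[D93b]{D93b} J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. \textbf{37} (1993), 323--374.

\bibitem[DS06]{DS06} T.-C. Dinh and N. Sibony, \emph{Distribution des valeurs de transformations m\'eromorphes et applications}, Comment. Math. Helv. \textbf{81} (2006), 221--258.

\bibitem[FS95]{FS95} J. E. Forn\ae ss and N. Sibony, \emph{Oka's inequality for currents and applications}, Math. Ann. \textbf{301} (1995), 399--419.

\bibitem[JS93]{JS93} S. Ji and B. Shiffman, \emph{Properties of compact complex manifolds carrying closed positive currents}, J. Geom. Anal. \textbf{3} (1993), 37--61.

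\bibitem[OT87]{OT87} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem[Sh08]{Sh08} B. Shiffman, \emph{Convergence of random zeros on complex manifolds}, Sci. China Ser. A \textbf{51} (2008), 707--720; arXiv:0708.2754.

\bibitem[ShZ99]{ShZ99} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. \textbf{200} (1999), 661--683.

\end{thebibliography}

\end{document}
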